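\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Growth of characteristic Lie rings and symmetries\\ of the six Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each Painlev\'e equation $u_{yy}=F(y,u,u_y)$ generates two hyperbolic systems, which we study for all values of the parameters. For the first system the $k$-th component of the $y$-characteristic Lie ring has dimension exactly $k$ for $k\geq2$. Its Lie--B\"acklund symmetries, modulo trivial ones, form an explicit space of dimension two, three or four. The only exception to both statements is Painlev\'e III with $\alpha=\gamma=0$, where the ring grows linearly and there is a hierarchy of higher symmetries. For the second system the $x$-characteristic ring always grows quadratically, and for Painlev\'e I its growth function is found exactly. This proves one conjecture of Kostrigina and Zhiber in a sharp form and disproves the other.
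\end{abstract}

\section{Introduction}

We consider the Painlev\'e equations $u_{yy}=F(y,u,u_y)$. With $v=u_y$ and complex parameters $\alpha,\beta,\gamma,\delta$, their right-hand sides are
\begin{align*}
F_{\rm I}&=6u^2+y,\qquad F_{\rm II}=2u^3+yu+\alpha,\\
F_{\rm III}&=\frac{v^2}{u}-\frac vy+\frac{\alpha u^2+\beta}{y}+\gamma u^3+\frac\delta u,\\
F_{\rm IV}&=\frac{v^2}{2u}+\frac32u^3+4yu^2+2(y^2-\alpha)u+\frac\beta u,\\
F_{\rm V}&=\Big(\frac1{2u}+\frac1{u-1}\Big)v^2-\frac vy+\frac{(u-1)^2}{y^2}\Big(\alpha u+\frac\beta u\Big)+\frac{\gamma u}{y}+\frac{\delta u(u+1)}{u-1},\\
F_{\rm VI}&=\frac12\Big(\frac1u+\frac1{u-1}+\frac1{u-y}\Big)v^2-\Big(\frac1y+\frac1{y-1}+\frac1{u-y}\Big)v\\
&\qquad+\frac{u(u-1)(u-y)}{y^2(y-1)^2}\Big(\alpha+\frac{\beta y}{u^2}+\frac{\gamma(y-1)}{(u-1)^2}+\frac{\delta y(y-1)}{(u-y)^2}\Big).
\end{align*}
We call Painlev\'e III with $\alpha=\gamma=0$ \emph{exceptional}. All the other equations, with any parameters, are called \emph{regular}.

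Characteristic Lie rings of ordinary differential equations were introduced by G\"urses, Zhiber and Habibullin \cite{GZH}. They are the rings of two hyperbolic systems, namely
\begin{equation}\label{A}
p_{xy}=q_x,\qquad q_{xy}=F(y,p_x,q_x)\qquad(u=p_x,\ v=q_x)
\end{equation}
and
\begin{equation}\label{B}
u_{xy}=v_x,\qquad v_{xy}=F_uu_x+F_vv_x.
\end{equation}
Let $D$ and $\bar D$ be the total derivatives in $x$ and $y$. We write $p_k=D^kp$, $\bar p_k=\bar D^kp$ for $k\geq0$, and similarly for the other variables. All functions are locally analytic and depend on finitely many variables. Linear dependence of vector fields is understood over functions unless another field of coefficients is named.

\begin{definition}
The $y$-ring of \eqref{A} is generated by the fields $Y_1,Y_2,Y_3$ such that $D=p_2Y_1+q_2Y_2+Y_3$ on functions of $x,y,p_1,q_1,\bar p_k,\bar q_k$. The $x$-ring of \eqref{B} is generated by the fields $X_1,X_2,X_3$ such that $\bar D=\bar u_1X_1+\bar v_1X_2+X_3$ on functions of $y,u_k,v_k$. Let $\bar d_n$ and $d_n$ be the dimensions of the spans of all commutators of length at most $n$ in these rings. The components $\bar L_n$, $L_n$ of length $n$ are taken modulo shorter commutators, so that
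\[
\dim\bar L_n=\bar d_n-\bar d_{n-1},\qquad \dim L_n=d_n-d_{n-1}.
\]
\end{definition}

These are the generators used in \cite[Section 2]{KZ}. For Painlev\'e I the system \eqref{B} does not contain $y$, and, as in \cite{KZ}, the term $\pd_y$ is then omitted from $X_3$.

\begin{definition}
A symmetry of \eqref{A} is a pair $(f,g)$ of functions of $x,y,p_k,q_k,\bar p_k,\bar q_k$ such that
\begin{equation}\label{def}
D\bar Df=Dg,\qquad D\bar Dg=F_uDf+F_vDg.
\end{equation}
It is \emph{trivial} if $Df=Dg=0$. The space of symmetries modulo trivial ones is denoted by $\mathcal S$.
\end{definition}

Slow growth of the characteristic ring is used as a test of integrability; see the survey \cite{ZMHS}. For the sinh-Gordon and Tzitzeica equations Millionshchikov \cite{M} identified the characteristic algebras with parts of loop algebras, which grow linearly.

The closest work to ours is that of Kostrigina and Zhiber \cite{KZ}. For Painlev\'e I they found $\dim\bar L_k=k$ for $k=2,3,4$, $\dim\bar L_5\leq5$, and $\dim L_k=1$ for $2\leq k\leq6$. They conjectured that
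\begin{equation}\label{conj}
\dim\bar L_k\leq k\qquad\text{and}\qquad\dim L_k=1\qquad\text{for all }k\geq2.
\end{equation}
For Painlev\'e I and III they also expressed the $x$-symmetries of \eqref{A} through two functions subject to variational conditions, which were left unsolved. We know of no later work on these questions.

In Section 2 we compute $\dim\bar L_k$ for all $k$ and all Painlev\'e equations. The first inequality in \eqref{conj} turns out to be elementary. The main point is that it is an equality for every regular equation.

In Section 3 we show that the second conjecture in \eqref{conj} holds for $k\leq8$ and fails for every $k\geq9$. The correct formula for Painlev\'e I is
\[
\dim L_k=\#\{(i,j)\in\mathbb Z_{\geq0}^2:\ 2i+3j=k-1\},\qquad k\geq8.
\]
In Section 4 we prove that $d_n$ has order $n^2$ for the other five equations as well.

In Section 5 we find all symmetries of \eqref{A} for regular equations. Modulo trivial symmetries they have order one, and the variational conditions of \cite{KZ} are satisfied only by the translation in $x$. In Section 6 we construct a hierarchy of higher symmetries in the exceptional case. Thus, among the Painlev\'e systems \eqref{A}, nontrivial higher symmetries exist exactly when the $y$-ring grows linearly.

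\section{The $y$-ring for Painlev\'e I--VI equations}

Put
\[
T=\pd_y+v\pd_u+F\pd_v,\qquad U_k(y,u,v)=T^ku.
\]
For the system \eqref{A} we have $D\bar p_k=U_k$ and $D\bar q_k=U_{k+1}$. Hence
\[
Y_1=\pd_u,\qquad Y_2=\pd_v,\qquad Y_3=\pd_x+\sum_{k\geq0}\Big(U_k\frac{\pd}{\pd\bar p_k}+U_{k+1}\frac{\pd}{\pd\bar q_k}\Big).
\]
The field $Y^{ij}=(\ad Y_1)^i(\ad Y_2)^jY_3$ is obtained by applying $\pd_u^i\pd_v^j$ to the coefficients of $Y_3$. All the $Y^{ij}$ commute, because they annihilate $y,u,v$ and their coefficients depend on nothing else. So for $k\geq2$ the component $\bar L_k$ is spanned by the $k$ fields $Y^{ij}$ with $i+j=k-1$, which gives $\dim\bar L_k\leq k$. Moreover, $\bar d_{N+1}=3+r_N$, where $r_N$ is the rank of the rows
\begin{equation}\label{rows}
\big(\pd_u^i\pd_v^jU_k\big)_{k\geq0}
\end{equation}
with $1\leq i+j\leq N$.

Let $u=h(y,a,b)$ be the solution of the Painlev\'e equation with $u=a$, $u_y=b$ at $y=y_0$. Its derivatives in $y$ at $y_0$ are $U_k(y_0,a,b)$. Therefore the rank of the rows \eqref{rows} at the point $(y_0,a,b)$ is the dimension over $\C$ of the span of the functions $y\mapsto\pd_a^i\pd_b^jh$. By the chain rule, the spans with $1\leq i+j\leq N$ and with $0\leq i+j\leq N$ do not change if $a,b$ are replaced by other local parameters of the general solution.

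We shall use the scaling of Painlev\'e's $\alpha$-method \cite[Chapter XIV]{Ince}. For a regular equation take $m$ from the table below. Then
\[
F^\eps=\eps^{m+2}F(y,\eps^{-m}u,\eps^{-m-1}v)
\]
is a polynomial in $\eps$, and we denote its value at $\eps=0$ by $\hat F$. For fixed $y_0\neq0,1$ the \emph{limit equation} $u''=\hat F(y_0,u,u')$ has the nonconstant solution $\varphi(z)$ shown in the last column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|l}
\text{equation}&m&\hat F&\varphi\\\hline
{\rm I}&2&6u^2&\varphi'^2=4\varphi^3-1\\
{\rm II}&1&2u^3&\varphi'^2=\varphi^4+1\\
{\rm III},\ \gamma\neq0&1&v^2/u+\gamma u^3&\varphi=\gamma^{-1/2}/\sinh z\\
{\rm III},\ \gamma=0,\ \alpha\neq0&2&v^2/u+\alpha u^2/y&\varphi=2y_0/(\alpha\sinh^2z)\\
{\rm IV}&1&v^2/(2u)+\frac32u^3&\varphi'^2=\varphi^4+\varphi\\
{\rm V}&0&\big(\frac1{2u}+\frac1{u-1}\big)v^2&\varphi=\coth^2z\\
{\rm VI}&0&\frac12\big(\frac1u+\frac1{u-1}+\frac1{u-y}\big)v^2&\varphi'^2=\varphi(\varphi-1)(\varphi-y_0)
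\end{array}
\]
In every case $\varphi$ is meromorphic in $\C$ and has infinitely many poles. With $T^\eps=\eps\pd_y+v\pd_u+F^\eps\pd_v$ we have
\begin{equation}\label{scale}
\eps^{m+k}U_k(y,\eps^{-m}u,\eps^{-m-1}v)=(T^\eps)^ku.
\end{equation}
The value of \eqref{scale} at $\eps=0$ is denoted by $\hat U_k$. It expresses the $k$-th derivative of a solution of the limit equation through $u$ and $v=u'$.

\begin{lemma}\label{indep}
For a regular equation and any $N$, the rows \eqref{rows} with $0\leq i+j\leq N$ are linearly independent. Equivalently, for generic $(y_0,a,b)$ the functions $y\mapsto\pd_a^i\pd_b^jh$, $0\leq i+j\leq N$, are linearly independent over $\C$.
\end{lemma}

\begin{proof}
By homogeneity of $\hat F$, the functions $\hat h(s)=b^m\varphi(a+bs)$ solve the limit equation. At $b=1$ the Jacobian of their initial data at $s=0$ with respect to $(a,b)$ is
\begin{equation}\label{jac}
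(m+1)\varphi'(a)^2-m\varphi(a)\varphi''(a).
\end{equation}
It does not vanish identically. Otherwise $\varphi$ would be constant (if $m=0$), or $\varphi^{-1/m}$ would be affine (if $m>0$). Hence $(a,b)$ are local parameters of the general solution near a point $(a,1)$ with generic $a$.

At this point $\pd_a^i\pd_b^j\hat h$ equals $s^j\varphi^{(i+j)}(a+s)$ plus lower derivatives of $\varphi$ with coefficients polynomial in $s$. A relation $\sum c_{ij}\pd_a^i\pd_b^j\hat h=0$ of exact order $n$ is therefore a linear differential equation for $\varphi(a+s)$ with polynomial coefficients. Its leading coefficient is $\sum_{i+j=n}c_{ij}s^j\neq0$. Choose a pole of $\varphi(a+s)$ that is not a root of this coefficient. There the leading term has a pole of higher order than all the other terms, which is a contradiction.

Thus some maximal minor of the matrix $(\pd_u^i\pd_v^j(T^\eps)^ku)$ is nonzero at $\eps=0$, and hence at some $\eps\neq0$. By \eqref{scale}, the same minor of the rows \eqref{rows} is nonzero.
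\end{proof}

The absence of differential relations in the initial data is also the subject of the theory of the Galois groupoid. This groupoid was computed for Painlev\'e I by Casale \cite{C}, and for very general parameters by Casale and Davy \cite{CD}, who also argue by degeneration. Lemma \ref{indep} concerns only linear relations, and its direct proof covers all regular values of the parameters.

\begin{theorem}\label{thmY}
For every Painlev\'e equation $\dim\bar L_1=3$. For a regular equation
\[
\dim\bar L_k=k\quad(k\geq2),\qquad\bar d_n=\frac{n(n+1)}2+2.
\]
For the exceptional equation the sequence $\dim\bar L_2,\dim\bar L_3,\ldots$ is
\begin{align*}
&2,3,3,2,2,2,\ldots&&\text{if }\beta\neq0,\\
&2,3,2,2,2,2,\ldots&&\text{if }\beta=0,\ \delta\neq0,\\
&2,1,1,1,1,1,\ldots&&\text{if }\beta=\delta=0.
\end{align*}
\end{theorem}

\begin{proof}
The regular case follows from Lemma \ref{indep}. In the exceptional case the substitution $u=yW$, $s=\log y$ gives
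\begin{equation}\label{W}
WW_{ss}-W_s^2=\beta W+\delta.
\end{equation}
If $\beta=\delta=0$, the general solution is $W=e^{a+bs}$, and $r_N=N+1$ for $N\geq1$. Otherwise it is
\begin{equation}\label{Wsol}
W=\beta b^{-2}+\rho(b)\cosh(a+bs),\qquad\rho^2=(\beta^2+\delta b^2)b^{-4}.
\end{equation}
Put $C_j=\pd_b^j(\rho\cosh(a+bs))$ and $S_j=\pd_b^j(\rho\sinh(a+bs))$. For generic $b$, the function $C_j\pm S_j$ is $e^{\pm bs}$ times a polynomial in $s$ of degree exactly $j$. So the functions $1,C_j,S_j$ $(j\geq0)$ are linearly independent. The derivatives of $W$ in $a,b$ of orders $1,\ldots,N$ are
\[
S_j\ \ (0\leq j\leq N-1),\qquad C_j\ \ (0\leq j\leq N-2),\qquad C_j+\beta\,\pd_b^j(b^{-2})\ \ (1\leq j\leq N).
\]
Hence $r_1=2$ and $r_2=5$. For $N\geq3$ we get $r_N=2N+2$ if $\beta\neq0$, and $r_N=2N+1$ if $\beta=0$. It remains to use $\dim\bar L_k=r_{k-1}-r_{k-2}$, where $r_0=0$.
\end{proof}

\section{The $x$-ring for Painlev\'e I equation}

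The first step applies to all six equations. For $Z=\tau(y)\pd_y+f\pd_u+g\pd_v$ with coefficients rational in $y,u,v$, consider the prolongation
\[
\pr Z=\tau\pd_y+\sum_{k\geq0}\Big(D^kf\frac{\pd}{\pd u_k}+D^kg\frac{\pd}{\pd v_k}\Big).
\]
The map $\pr$ preserves commutators and is linear over $\C(y)$. The generators of the $x$-ring of \eqref{B} are
\[
X_1=\pr\pd_u,\qquad X_2=\pr\pd_v,\qquad X_3=\pr T-vX_1-FX_2.
\]
For Painlev\'e I we replace $T$ here by $\xi=v\pd_u+6u^2\pd_v$, and $F$ by $6u^2$.

\begin{lemma}\label{prol}
Let $\g_n$ be the span over $\C(y)$ of the commutators of length at most $n$ in $\pd_u,\pd_v,T$ (in $\pd_u,\pd_v,\xi$ for Painlev\'e I). Then $d_n=\dim_{\C(y)}\g_n$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the span over functions of the commutators of length at most $n$ depends only on the span of the generators. So it is spanned by $\pr\g_n$.

Let $Z_1,\ldots,Z_r$ be independent over $\C(y)$. For generic $y_0$ their restrictions to $y=y_0$ are independent over $\C$. Take a point $(y_0,u^0,v^0)$ where their coefficients are regular, and consider the curve $u=u^0+x$, $v=v^0+e^x-1$. Suppose that $\sum c_i\pr Z_i$, with $c_i\in\C$, vanishes at the infinite jet of this curve at $x=0$. Then the coefficients of $\sum c_iZ_i|_{y=y_0}$ vanish along the curve. They are rational and the curve is not algebraic, so all $c_i=0$. Thus some $r\times r$ minor of the coefficients of the fields $\pr Z_i$ is a nonzero function.
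\end{proof}

In the rest of this section the equation is Painlev\'e I. The generators do not involve $y$, so we may take $\g_n$ over $\C$. Put
\[
\{f,g\}=f_ug_v-f_vg_u,\qquad V_f=\{f,\cdot\},\qquad H=4u^3-v^2.
\]
Then $[V_f,V_g]=V_{\{f,g\}}$, $V_u=\pd_v$, $V_v=-\pd_u$ and $V_H=2\xi$. We identify $\g_n$ with the subspace of $\C[u,v]/\C$ spanned by Poisson brackets of length at most $n$ in $u,v,H$. It is well known that a few polynomials of low degree generate this Poisson algebra; see, for example, \cite[Proposition 1]{AA}. What we need is the exact length at which each polynomial appears.

Give $u$ and $v$ the weights $2$ and $3$, and let $P_w$ be the space of homogeneous polynomials of weight $w$. The bracket lowers the total weight by $5$, and $\xi$ raises the weight by $1$. The polynomial $\hat U_j=\xi^ju$ lies in $P_{j+2}$, and $\hat U_j\in\g_j$ for $j\geq1$.

\begin{lemma}\label{span}
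For every $w\geq2$ the brackets $\{\hat U_i,\hat U_j\}$ with $i,j\geq0$ and $i+j=w+1$ span $P_w$.
\end{lemma}

\begin{proof}
Denote their span by $P'_w$. Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3-1$. From this equation and $\wp''=6\wp^2$ we have
\[
\wp=\sum_{k\geq0}c_kz^{6k-2},\qquad c_0=1,\quad c_1=\frac1{28},\quad(6k+1)(k-1)c_k=\sum_{l=1}^{k-1}c_lc_{k-l}.
\]
In particular, all $c_k$ are positive.

The substitution $u=\wp$, $v=\wp'$ parametrizes the curve $H=1$, so by homogeneity it is injective on $P_w$. It turns $\xi$ into $d/dz$. An element of $P_w$ becomes an elliptic function with poles only at lattice points, whose expansion is $z^{-w}$ times a power series in $z^6$.

For $f\in P_a$ and $g\in P_b$, Euler's identity gives $3H\{f,g\}=af\,\xi g-bg\,\xi f$. Hence $3\{\hat U_i,\hat U_j\}$ becomes
\[
B_{ij}=(i+2)\wp^{(i)}\wp^{(j+1)}-(j+2)\wp^{(j)}\wp^{(i+1)}.
\]

\emph{Principal parts.} Put $N=w+5$. The powers of $z$ with exponent at most $-2$ that can occur in an element of $P_w$ are $z^{6k-6-w}$ with $6\leq6k<N$. In $B_{ij}$ such a power arises only from products of a derivative of $z^{-2}$ with a derivative of $c_kz^{6k-2}$. Writing $(n)_j=n(n-1)\cdots(n-j+1)$, we find its coefficient to be
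\[
6kc_k\big[(-1)^i(i+2)!\,(6k-2)_j-(-1)^j(j+2)!\,(6k-2)_i\big].
\]
This equals
\begin{equation}\label{coef}
(-1)^{w+1}(i+2)!\,(j+2)!\,\frac{c_k}{6k-1}\left[(-1)^j\binom{6k}{j+2}-(-1)^i\binom{6k}{i+2}\right].
\end{equation}
Since $(i+2)+(j+2)=N$, the square bracket in \eqref{coef} is the coefficient of $t^{j+2}$ in
\[
Q_k(t)=(1-t)^{6k}(1-t^{N-6k}).
\]

We claim that the principal parts of the $B_{ij}$ span all linear combinations of these powers of $z$. If not, then by \eqref{coef} there are constants $\nu_k$, not all zero, such that $Q=\sum\nu_kQ_k$ contains none of the monomials $t^2,\ldots,t^{N-2}$. So $Q$ has at most four terms, while it vanishes at $t=1$ to order at least seven. By the Vandermonde determinant, a nonzero polynomial with at most four terms vanishes at $t=1$ to order at most three. Hence $Q=0$. But the $Q_k$ vanish at $t=1$ to the distinct orders $6k+1$, so all $\nu_k=0$. This proves the claim.

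An elliptic function with at most one simple pole per period parallelogram is constant. It follows that $P'_w=P_w$ if $6\nmid w$, and that $P'_w+\C H^{w/6}=P_w$ if $6\mid w$.

\emph{The constant term.} Let $w=6n-6$ with $n\geq2$. It remains to prove that $H^{n-1}\in P'_w$. We have
\[
\frac{\wp^{(6l-2)}}{(6l-1)!}=z^{-6l}+\frac{c_l}{6l-1}+O(z^6),\qquad l\geq1.
\]
So an elliptic function $f=\sum_{l\geq0}f_lz^{-6l}+O(z^6)$ with poles only at lattice points satisfies
\begin{equation}\label{dec}
f=\langle f\rangle+\sum_{l\geq1}f_l\frac{\wp^{(6l-2)}}{(6l-1)!},\qquad\text{where}\quad\langle f\rangle=f_0-\sum_{l\geq1}\frac{f_lc_l}{6l-1}.
\end{equation}
If $f$ is the derivative of an elliptic function, then so is the constant $\langle f\rangle$, and therefore $\langle f\rangle=0$.

For $1\leq l\leq n-1$ the function $\wp^{(6l-2)}$ represents $\xi(H^{n-1-l}\hat U_{6l-3})$. This polynomial lies in $\xi P_{w-1}=\xi P'_{w-1}\subset P'_w$, because $\xi$ is a derivation of the bracket. By \eqref{dec}, it is now enough to show that $\langle B_{0,w+1}\rangle\neq0$. Since
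\[
B_{0,w+1}=(w+5)\wp\wp^{(w+2)}-(w+3)\big(\wp\wp^{(w+1)}\big)',
\]
we need $\langle\wp\wp^{(6n-4)}\rangle\neq0$. Multiplying the series gives
\[
\frac{\wp\wp^{(6n-4)}}{(6n-3)!}=\sum_{l=1}^nc_{n-l}z^{-6l}+3nc_n+O(z^6),\qquad
\frac{\langle\wp\wp^{(6n-4)}\rangle}{(6n-3)!}=3nc_n-\sum_{l=1}^n\frac{c_lc_{n-l}}{6l-1}.
\]
Let $\zeta=-\sum_{l\geq0}c_lz^{6l-1}/(6l-1)$, so that $\zeta'=-\wp$. The last expression above is the coefficient of $z^{6n-3}$ in $\zeta\wp+\wp'/2$. The derivative of this function is
\[
K=\zeta\wp'+2\wp^2=\sum_{k\geq1}\kappa_kz^{6k-4}.
\]
Thus $\langle\wp\wp^{(6n-4)}\rangle=(6n-4)!\,\kappa_n$. Differentiation gives $K'=6\zeta\wp^2+3\wp\wp'$ and $K''=12\wp K-3$. Consequently $\kappa_1=3/10$ and
\[
\big[(6k-4)(6k-5)-12\big]\kappa_k=12\sum_{l=1}^{k-1}c_l\kappa_{k-l},\qquad k\geq2.
\]
By induction all $\kappa_k$ are positive, which completes the proof.
\end{proof}

\begin{theorem}\label{thmX}
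The $x$-ring of the system $u_{xy}=v_x$, $v_{xy}=12uu_x$ is spanned by the prolongations of all polynomial Hamiltonian vector fields on the plane. For every $n\geq1$,
\begin{equation}\label{gn}
\g_n=\sum_{2\leq w\leq n-1}P_w+\operatorname{span}(\hat U_0,\ldots,\hat U_n,H).
\end{equation}
Consequently $\dim L_1=3$, $\dim L_k=1$ for $2\leq k\leq8$, and for $k\geq8$
\[
\dim L_k=\dim P_{k-1}=\begin{cases}\lfloor(k-1)/6\rfloor,&k\equiv2\pmod6,\\ \lfloor(k-1)/6\rfloor+1,&k\not\equiv2\pmod6.\end{cases}
\]
In particular, $\dim L_k\geq2$ for all $k\geq9$, and $d_n=n^2/12+O(n)$.
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{gn} by $M_n$. Clearly $M_1=\g_1$ and $\xi M_n\subset M_{n+1}$. Apart from $H$, the polynomials spanning $M_n$ have weight at most $n+2$, so their derivatives in $u$ and $v$ have weight at most $n$. Also $H_u=2\hat U_2$ and $H_v=-2\hat U_1$. Hence $[\g_1,M_n]\subset M_{n+1}$, and $\g_n\subset M_n$ by induction.

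For the opposite inclusion we show by induction that $P_w\subset\g_{w+1}$, starting from $P_1=0$. The brackets in Lemma \ref{span} with $i,j\geq1$ lie in $\g_{i+j}=\g_{w+1}$. Up to sign, the remaining bracket is
\[
\{\hat U_0,\hat U_{w+1}\}=\xi\{\hat U_0,\hat U_w\}-\{\hat U_1,\hat U_w\}.
\]
It lies in $\g_{w+1}$ because $\{\hat U_0,\hat U_w\}\in P_{w-1}\subset\g_w$. This proves \eqref{gn}.

All $\hat U_j$ are nonzero. The spaces $P_2,\ldots,P_5$ are one-dimensional, and $P_6$ has the basis $\hat U_4,H$. Therefore $d_n=n+2$ for $n\leq7$, and $d_n=3+\sum_{w=2}^{n-1}\dim P_w$ for $n\geq7$. Counting the solutions of $2i+3j=w$ gives the stated dimensions.
\end{proof}

The first failure of the second conjecture in \eqref{conj} can be seen directly. We have
\[
\hat U_6=720(uv^2+3u^4),\qquad\hat U_8=12960(5u^2v^2+8u^5).
\]
So $\pd_u\hat U_8\in\g_9$ is a multiple of $uv^2+4u^4$. It is not proportional to $\hat U_6$, and together with $\hat U_9$ it forms a basis of $L_9$.

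If $\pd_y$ is kept in $X_3$, the same proof gives \eqref{gn} with $H$ replaced by the field $\pd_y+\xi$. The only change in the dimensions is then $\dim L_7=2$.

\section{The $x$-ring for Painlev\'e II--VI equations}

\begin{theorem}\label{thmQ}
For each of the equations Painlev\'e II--VI, with arbitrary parameters, there are constants $c,C>0$ such that $cn^2\leq d_n\leq Cn^2$ for all $n\geq1$.
\end{theorem}

\begin{proof}
We use Lemma \ref{prol}. Let $\Delta$ be the denominator of $F$. By induction, the commutators of lengths $2,\ldots,n$ have the form $\Delta^{-2n}(f\pd_u+g\pd_v)$, where $f,g\in\C(y)[u,v]$ have degree $O(n)$. This gives the upper bound.

For the lower bound put $\psi=F_u$ for Painlev\'e II, and $\psi=F_{vv}$ in the other cases. Then $\psi$ depends only on $y,u$. Since $[\pd_u,T]=F_u\pd_v$ and $[\pd_v,[\pd_v,T]]=F_{vv}\pd_v$, the space $\g_4$ contains $\pd_v$, $\psi\pd_v$ and $\psi_u\pd_v$. The function $\psi_u$ is rational and nonconstant in $u$, so the Wronskian $\psi_u\psi_{uuu}-\psi_{uu}^2$ of $1,\psi,\psi_u$ is nonzero.

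Choose $(u^0,v^0)\in\C^2$ at which $\Delta$ and this Wronskian are nonzero elements of $\C(y)$. Expand all fields in powers of $\tilde u=u-u^0$, $\tilde v=v-v^0$ over $\C(y)$. Suitable combinations of the three fields above have lowest terms $E_1=\tilde u\pd_v$ and $\tilde u^2\pd_v$.

Subtracting from $T$ a combination of $\pd_u,\pd_v$ over $\C(y)$, we obtain
\[
T_0=\pd_y+\tilde v\pd_u+(\rho_1\tilde u+\rho_2\tilde v)\pd_v+\text{terms of degree}\geq2,\qquad\rho_1,\rho_2\in\C(y).
\]
Put $E_2=\tilde v\pd_v-\tilde u\pd_u$ and $E_3=\tilde v\pd_u$. Modulo terms of degree at least two,
\[
[T_0,E_1]=E_2-\rho_2E_1,\qquad[T_0,E_2]=-2E_3+2\rho_1E_1.
\]
Hence the lowest terms of elements of $\bigcup_n\g_n$ include the Hamiltonian fields $V_f$ for all quadratic forms $f$ in $\tilde u,\tilde v$, and for $f=\tilde u^3$.

Let $\mathrm{Sym}^l$ be the space of forms of degree $l$. It is an irreducible module over $\mathrm{Sym}^2\cong\mathfrak{sl}_2$. So there is $n_0$ such that every nonzero $V_f$ with $f\in\mathrm{Sym}^3$ is the lowest term of an element of $\g_{n_0}$. Irreducibility also gives $\{\mathrm{Sym}^3,\mathrm{Sym}^l\}=\mathrm{Sym}^{l+1}$ for $l\geq3$. By induction, every nonzero $V_f$ with $f\in\mathrm{Sym}^l$, $l\geq3$, is the lowest term of an element of $\g_{(l-2)n_0}$. Therefore
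\[
d_{kn_0}\geq\sum_{l=3}^{k+2}(l+1)>\frac{k^2}2.
\]
The lower bound follows because $d_n$ is nondecreasing.
\end{proof}

\section{Symmetries of regular Painlev\'e equations}

In this section the equation is regular. We allow a symmetry to depend on the derivatives in both directions. By analyticity it is enough to work near a generic point.

The functions $\bar\omega_k=\bar p_{k+1}-\bar q_k$ are $y$-integrals of \eqref{A}, that is, $D\bar\omega_k=0$. We use the coordinates $x,y,\bar p_k,\bar\omega_k,u_k,v_k$ with $k\geq0$, where $u_k=p_{k+1}$ and $v_k=q_{k+1}$. In these coordinates
\[
D=\pd_x+\sum_{k\geq0}\Big(U_k\frac{\pd}{\pd\bar p_k}+u_{k+1}\frac{\pd}{\pd u_k}+v_{k+1}\frac{\pd}{\pd v_k}\Big).
\]
By \eqref{def}, the class of $(f,g)$ in $\mathcal S$ is determined by $\Phi=Df$.

\begin{lemma}\label{split}
The kernel of $D$ consists of the functions of $y,\bar\omega_0,\bar\omega_1,\ldots$. For every symmetry there are finitely many functions $\lambda_k(y)$ and a function $f_0$ of $x,y,u_j,v_j$ such that
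\begin{equation}\label{Phi}
\Phi=\sum_k\lambda_k(y)U_k+Df_0.
\end{equation}
\end{lemma}

\begin{proof}
The functions $1,U_0,U_1,\ldots$ are linearly independent over functions of $y$. Otherwise all $\pd_a^i\pd_b^jh$ with $i+j\geq1$ would solve one nontrivial linear homogeneous ordinary differential equation, contrary to Lemma \ref{indep}.

Let $D\psi=0$. Considering the highest of the variables $u_j,v_j$ shows that $\psi$ depends on none of them. Then $\psi_x+\sum U_k\psi_{\bar p_k}=0$ gives $\psi_x=\psi_{\bar p_k}=0$. This proves the first statement.

With $\Psi=Dg$, equations \eqref{def} read $\bar D\Phi=\Psi$, $\bar D\Psi=F_u\Phi+F_v\Psi$. Suppose that, in the original variables, $\Phi$ or $\Psi$ depends on $\bar p_n$ or $\bar q_n$, with $n\geq0$ maximal. Differentiating the two equations in $\bar p_{n+1}$ and $\bar q_{n+1}$ gives a contradiction. So $\Phi$ depends only on $x,y,u_j,v_j$.

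The operator $D$ commutes with $\pd/\pd\bar p_k$ and $\pd/\pd\bar\omega_l$. Hence $f_{\bar p_k}$ and $f_{\bar\omega_l}$ lie in the kernel of $D$. In particular $f_{\bar\omega_l\bar p_k}=0$, so $f_{\bar p_k}=\lambda_k(y)$. Thus $f$ is the sum of $\sum\lambda_k\bar p_k$, a function $f_0$ of $x,y,u_j,v_j$, and a function of $y,\bar\omega_l$. Applying $D$ gives \eqref{Phi}.
\end{proof}

In the next lemma $a,b$ are dependent variables, $a_j=D^ja$, $b_j=D^jb$, and $\delta/\delta a$, $\delta/\delta b$ are the variational derivatives.

\begin{lemma}\label{rigid}
Let $A,B$ be functions of $x,a_j,b_j$. Consider the linear differential operators acting on functions $\chi(a,b)$ by
\[
\mathcal L_1\chi=\frac{\delta}{\delta a}(A\chi_a+B\chi_b),\qquad\mathcal L_2\chi=\frac{\delta}{\delta b}(A\chi_a+B\chi_b).
\]
If their coefficients depend only on $a,b$, then there are constants $k_0,k_1$ such that
\[
A=(k_0+k_1x)a_1+A_0(a,b),\qquad B=(k_0+k_1x)b_1+B_0(a,b).
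\]
\end{lemma}

\begin{proof}
Let $t_1,t_2$ be the symbols of $\pd_a,\pd_b$, and put $S=At_1+Bt_2$, $\ell=a_1t_1+b_1t_2$. Suppose that the pair $(A,B)$ has order $n\geq2$. The parts of $\mathcal L_1,\mathcal L_2$ of order $n+1$ have symbols $(-\ell)^nS_{a_n}$ and $(-\ell)^nS_{b_n}$. These binary forms do not depend on $a_1,b_1$, so they are divisible by infinitely many nonproportional linear forms $\ell$. Hence both vanish, which contradicts the choice of $n$.

So the order is at most one, and the symbols of order two are
\[
t_1S-\ell S_{a_1},\qquad t_2S-\ell S_{b_1}.
\]
Differentiating the first in $b_1$ and the second in $a_1$, we get
\[
t_1S_{b_1}-t_2S_{a_1}=\ell S_{a_1b_1}=t_2S_{a_1}-t_1S_{b_1}.
\]
All three expressions therefore vanish. This gives $S_{a_1}=ct_1$ and $S_{b_1}=ct_2$ with $c=c(x,a,b)$. Thus $S=c\ell+A_0t_1+B_0t_2$. The first symbol equals $t_1(A_0t_1+B_0t_2)$, so $A_0,B_0$ depend only on $a,b$. Finally,
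\[
\frac{\delta}{\delta a}(cD\chi)=-c_x\chi_a+(c_a\chi_b-c_b\chi_a)b_1.
\]
The coefficients here must depend only on $a,b$, whence $c_a=c_b=c_{xx}=0$.
\end{proof}

\begin{theorem}\label{thmS}
For a regular Painlev\'e equation, the trivial symmetries of \eqref{A} are the pairs of functions of $y,\bar\omega_0,\bar\omega_1,\ldots$. A basis of $\mathcal S$ consists of
\begin{equation}\label{two}
(p_1,\ q_1),\qquad(xp_1-p,\ xq_1-q)
\end{equation}
and, in the following cases only, the pairs $(f,\bar Df)$ with $f$ as listed:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|l}
\text{equation}&\text{parameters}&f\\\hline
{\rm III}&\beta=\delta=0,\ \alpha\gamma\neq0&p+y\bar p_1\\
{\rm III}&\alpha=\beta=\delta=0,\ \gamma\neq0&p+y\bar p_1,\quad p+(p+y\bar p_1)\log y\\
{\rm III}&\beta=\gamma=\delta=0,\ \alpha\neq0&p+y\bar p_1,\quad2p+(p+y\bar p_1)\log y\\
{\rm V}&\gamma=\delta=0,\ (\alpha,\beta)\neq(0,0)&y\bar p_1\\
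{\rm V}&\alpha=\beta=\gamma=\delta=0&y\bar p_1,\quad y\bar p_1\log y
\end{array}
\]
\end{theorem}

\begin{proof}
The pairs \eqref{two} satisfy \eqref{def}, with $\Phi=u_1$ and $\Phi=xu_1$. Let $(f,g)$ be any symmetry.

\emph{Reduction to a function of $y,u,v$.} Regard the initial data $a,b$ at a generic $y_0$ as functions of $y,u,v$. They are $x$-integrals, that is, $\bar Da=\bar Db=0$. In the variables $x,y,a_j,b_j$ we have $u=h(y,a,b)$, $U_k=\pd_y^kh$ and $\bar D=\pd_y$. Equations \eqref{def} give $\Phi_{yy}=F_u\Phi+F_v\Phi_y$, which has the fundamental solutions $h_a,h_b$. Hence, as in \cite{KZ},
\[
\Phi=Ah_a+Bh_b,
\]
where $A,B$ depend on $x,a_j,b_j$ but not on $y$.

Variational derivatives annihilate $Df_0$. So by \eqref{Phi} the functions $\mathcal L_1h$ and $\mathcal L_2h$ depend only on $y,a,b$. Differentiate them in $x$, or in $a_j$ or $b_j$ with $j\geq1$. The result is a linear relation between the functions $\pd_a^i\pd_b^lh$ whose coefficients do not depend on $y$. By Lemma \ref{indep} these coefficients vanish. Thus the coefficients of $\mathcal L_1,\mathcal L_2$ depend only on $a,b$, and Lemma \ref{rigid} gives
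\[
\Phi=(k_0+k_1x)u_1+A_0h_a+B_0h_b.
\]
After subtracting a combination of the symmetries \eqref{two}, we may assume that $\Phi=\Phi(y,u,v)$. Apply \eqref{Phi} to this new symmetry and take variational derivatives in $u,v$. We find
\begin{equation}\label{lin}
\Phi=\mu(y)+\sum_{k=0}^n\lambda_k(y)U_k,\qquad T^2\Phi=F_u\Phi+F_vT\Phi.
\end{equation}

\emph{Reduction to the first order.} Suppose that $n\geq2$ and $\lambda_n(y_0)\neq0$ for some $y_0\neq0,1$. The second equation in \eqref{lin} is an identity rational in $u,v$, so we may rescale these variables. The function $\Phi^\eps=\eps^{m+n}\Phi(y,\eps^{-m}u,\eps^{-m-1}v)$ satisfies
\[
(T^\eps)^2\Phi^\eps=F^\eps_u\Phi^\eps+F^\eps_vT^\eps\Phi^\eps.
\]
By \eqref{scale} it is a polynomial in $\eps$ with constant term $\lambda_n\hat U_n$. Setting $\eps=0$, we see that $\varphi^{(n)}$ solves the linearization of the limit equation along $\varphi$.

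This linearization has the solutions $\varphi'$ and $m\varphi+z\varphi'$. They form a basis, since their Wronskian is \eqref{jac} with $a=z$. At a pole of $\varphi$ of order $r$, both have poles of order at most $r+1$. But $\varphi^{(n)}$ has a pole of order $r+n$ there, a contradiction. Hence
\[
\Phi=\eta-\tau(y)v,\qquad\eta=\lambda(y)u+\mu(y),
\]
and $\tau\pd_y+\eta\pd_u$ is a point symmetry of the Painlev\'e equation. Conversely, each point symmetry of this form gives a symmetry $(f,\bar Df)$ of \eqref{A} with $f=\lambda p+\mu x-\tau\bar p_1$.

\emph{Point symmetries.} The point symmetries of the Painlev\'e equations are known \cite{Ka,LSW}. We include the short calculation for those of the required form. Write $F=Rv^2+Qv+G$, where $R,Q,G$ depend on $y,u$. The invariance condition splits in powers of $v$ into
\begin{gather}
\tau R_y+\eta R_u+\lambda R=0,\label{s2}\\
2\lambda'-\tau''=(\tau Q)_y+\eta Q_u+2R\eta_y,\label{s1}\\
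\eta_{yy}+(\lambda-2\tau')G=\tau G_y+\eta G_u+Q\eta_y.\label{s0}
\end{gather}

For Painlev\'e I, \eqref{s1} gives $2\lambda'=\tau''$, and the coefficient of $u^2$ in \eqref{s0} gives $\lambda=-2\tau'$. So $\tau''=0$. The other coefficients give $\mu=0$ and $\tau=-4y\tau'$, whence $\tau=\eta=0$. For Painlev\'e II we obtain in the same way $\lambda=-\tau'$, $\tau''=0$, $\mu=0$ and $\tau=-2y\tau'$, with the same conclusion.

For Painlev\'e III and IV, \eqref{s2} gives $\mu=0$. By \eqref{s0}, each nonzero term $G_j(y)u^j$ of $G$ with $j\neq1$ imposes the condition
\begin{equation}\label{term}
(1-j)\lambda=2\tau'+\tau G_j'/G_j.
\end{equation}
For Painlev\'e IV, \eqref{s1} gives $\lambda'=\tau''$, while \eqref{term} with $j=3,2$ gives $\lambda=-\tau'$ and $\tau=-y\tau'$. Hence $\tau''=0$ and $\tau=\eta=0$.

For Painlev\'e III, \eqref{s1} reads $\tau''=(\tau/y)'$. Its solutions are
\begin{equation}\label{tau}
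\tau=y\sigma,\qquad\sigma=\sigma_0+\sigma_1\log y,\qquad\sigma_0,\sigma_1\in\C.
\end{equation}
For nonzero $\gamma$, $\alpha$, $\beta$, $\delta$, condition \eqref{term} gives respectively
\[
\lambda=-\sigma-\sigma_1,\qquad\lambda=-\sigma-2\sigma_1,\qquad\lambda=\sigma+2\sigma_1,\qquad\lambda=\sigma+\sigma_1.
\]
At least one of the first two conditions applies, because the equation is regular. The coefficient of $u$ in \eqref{s0} gives $(y\lambda')'=0$, which then holds automatically. If one of the last two conditions also applies, then $\sigma$ is a constant multiple of $\sigma_1$. This forces $\sigma_1=0$ and then $\sigma=\lambda=0$. If $\beta=\delta=0$, we get the first three rows of the table.

For Painlev\'e V and VI, the double poles of \eqref{s2} at $u=0$ and $u=1$ force $\eta=0$. For Painlev\'e VI it follows that $\tau R_y=0$, so $\tau=0$. For Painlev\'e V, \eqref{s1} again gives \eqref{tau}, and \eqref{s0} becomes $\tau G_y+2\tau'G=0$. This splits over the four independent functions of $u$ that occur in $G$. A nonzero $\alpha$ or $\beta$ gives $\sigma_1=0$. A nonzero $\gamma$ gives $\sigma=-2\sigma_1$, and a nonzero $\delta$ gives $\sigma=-\sigma_1$; either of these forces $\sigma=0$. This yields the last two rows.

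The functions $\Phi$ of the listed symmetries are linearly independent, so these symmetries form a basis.
\end{proof}

In \cite{KZ} the $x$-symmetries are written as $f=D^{-1}\Phi$, under the condition that the variational derivatives of $\Phi$ vanish. We can now solve this condition.

\begin{corollary}
For a regular equation, a symmetry for which the variational derivatives of $\Phi$ vanish is a constant multiple of $(p_1,q_1)$ modulo trivial symmetries.
\end{corollary}

\begin{proof}
By Theorem \ref{thmS}, $\Phi=(k_0+k_1x)u_1+\lambda u-\tau v$. The variational derivatives in $u$ and $v$ are $\lambda-k_1$ and $-\tau$. In each row of the table $\tau=0$ implies $\lambda=0$, and then $k_1=0$.
\end{proof}

\section{Symmetries of Painlev\'e III equation with $\alpha=\gamma=0$}

\begin{theorem}\label{thmE}
For Painlev\'e III with $\alpha=\gamma=0$ and arbitrary $\beta,\delta$, the pairs
\[
f_j=y\,(y\bar D)^{2j+1}\Big(\frac py\Big),\qquad g_j=\bar Df_j,\qquad j=0,1,2,\ldots,
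\]
are symmetries of \eqref{A}, and they are linearly independent in $\mathcal S$.
\end{theorem}

\begin{proof}
Equation \eqref{W} has the nonconstant first integral
\[
I=\frac{W_{ss}+\beta}{W}=\frac{W_s^2+2\beta W+\delta}{W^2},
\]
which equals $b^2$ on the solutions \eqref{Wsol} and on $e^{a+bs}$. Therefore $\pd_s^{2j+1}W=I^jW_s$. Since \eqref{W} is autonomous, $W_s$ solves its linearization, and hence so does $I^jW_s$. Returning to $u=yW$, we see that
\[
Df_j=y\,\pd_s^{2j+1}W=I^j(yv-u)
\]
satisfies $T^2\Phi=F_u\Phi+F_vT\Phi$. Together with $g_j=\bar Df_j$ this gives \eqref{def}. The functions $I^j(yv-u)$ are linearly independent because $I$ is not constant.
\end{proof}

These symmetries, like those for $\beta=\delta=0$ in Theorem \ref{thmS}, have to be added to the list of $y$-symmetries of Painlev\'e III given in \cite{KZ}. We do not claim that they exhaust $\mathcal S$ in the exceptional case. Theorems \ref{thmY}, \ref{thmS} and \ref{thmE} give the following criterion.

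\begin{corollary}
For the system \eqref{A} generated by a Painlev\'e equation, the following conditions are equivalent:
\begin{enumerate}
\item the space $\mathcal S$ is infinite-dimensional;
\item the dimensions $\dim\bar L_k$ are bounded;
\item $\dim\bar L_4<4$;
\item the equation is Painlev\'e III with $\alpha=\gamma=0$.
\end{enumerate}
\end{corollary}

\end{document}
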